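\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cat}{{}^\frown}

\title[Reaping and ultrafilter numbers at singular cardinals]{Separating the reaping and ultrafilter numbers at singular strong limit cardinals}
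\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{singular cardinals, reaping number, ultrafilter number, indecomposable ultrafilters, Prikry-type forcing}
\subjclass[2020]{03E17, 03E04, 03E35, 03E55}

\begin{document}

\begin{abstract}
  Starting from the optimal large cardinal hypothesis, we construct a model in which $\aleph_\omega$ is a strong limit cardinal and $\mf r_{\aleph_\omega} < \mf u_{\aleph_\omega}$. Starting from a supercompact cardinal, we obtain the same inequality, with an arbitrarily large gap, at a singular strong limit cardinal of any prescribed cofinality. This answers two questions of Garti and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

No set splits every member of a base for a nonprincipal ultrafilter on $\omega$, so the reaping number $\mf r$ is at most the ultrafilter number $\mf u$. These two cardinals are hard to tell apart, and it took a purpose-built forcing construction to separate them.

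\begin{theorem}[Goldstern--Shelah \cite{goldstern_shelah}]
  It is consistent that $\mf r = \aleph_1$ and $\mf u = \aleph_2$.
\end{theorem}

Part of the difficulty is explained by a $\zfc$ restriction involving the dominating number.

\begin{theorem}[Aubrey \cite{aubrey}] \label{aubrey_thm}
  If $\mf r < \mf d$, then $\mf r = \mf u$.
\end{theorem}

We are concerned with the corresponding cardinals $\mf r_\kappa$ and $\mf u_\kappa$ at a singular strong limit cardinal $\kappa$ (the definitions are at the end of this introduction). They satisfy $\kappa^+ \leq \mf r_\kappa \leq \mf u_\kappa \leq 2^\kappa$. Garti and Shelah \cite{gs_ultrafilter} proved the consistency of $\mf u_\kappa = \kappa^+ < 2^\kappa$. This was brought down to $\aleph_\omega$ by Garti, Gitik, and Shelah \cite{ggs}, and to $\aleph_{\omega_1}$ by Benhamou and Jirattikansakul \cite{bj}. Lower bounds have proved more elusive. Gitik \cite{gitik_spectrum} produced a model in which $\aleph_\omega$ is strong limit and every \emph{strongly} uniform ultrafilter on it has character $\aleph_{\omega+2}$, and Wu \cite{wu} recently showed that $\mf u_{\aleph_\omega} = \aleph_{\omega+2}$ in that model.

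It has remained unclear whether $\mf r_\kappa$ and $\mf u_\kappa$ are different invariants at all. The issue arises, for example, in the work of Lambie-Hanson \cite{lh}, who proved a Galvin--Hajnal theorem for $\mf r_\kappa$ and singled out $\mf u_\kappa$ as the main characteristic beyond the reach of his method. Garti and Shelah \cite{gs_remarks} asked explicitly whether the two theorems above have singular analogues:
\begin{itemize}
  \item Is $\mf r_\kappa < \mf u_\kappa$ consistent for a singular cardinal $\kappa$?
  \item If $\kappa$ is singular, does $\mf r_\kappa < \mf d_\kappa$ imply $\mf r_\kappa = \mf u_\kappa$?
\end{itemize}
We answer both questions, and we do so at strong limit cardinals.

\begin{mainthm}
  \leavevmode
  \begin{enumerate}
    \item If the existence of a cardinal $\kappa$ with $o(\kappa) = \kappa^{++}$ is consistent, then it is consistent that $\aleph_\omega$ is strong limit and
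    \[
      \mf r_{\aleph_\omega} = \aleph_{\omega+1} < \aleph_{\omega+2} = \mf u_{\aleph_\omega} = 2^{\aleph_\omega}.
    \]
    \item Suppose that $\gch$ holds, $\kappa$ is supercompact, and $\theta < \kappa$ and $\Lambda > \kappa^+$ are regular. Then there is a forcing extension, preserving all cardinals $\geq \kappa$, in which $\kappa$ is a strong limit cardinal of cofinality $\theta$ and
    \[
      \mf r_\kappa = \kappa^+ < \Lambda = \mf u_\kappa = 2^\kappa.
    \]
  \end{enumerate}
\end{mainthm}

The inequality $\mf r_\kappa < \mf u_\kappa$ implies $2^\kappa > \kappa^+$. For singular strong limit $\kappa$, the latter has the consistency strength of $o(\kappa) = \kappa^{++}$, by Gitik \cite{gitik_negation, gitik_strength}. Also, Shelah \cite[Claim 1.5(2)]{shelah_d} proved that $\mf d_\kappa = 2^\kappa$ for every singular strong limit $\kappa$. We therefore obtain the following.

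\begin{maincor}
  The existence of a singular strong limit cardinal $\kappa$ with $\mf r_\kappa < \mf u_\kappa$ is equiconsistent with the existence of a cardinal $\kappa$ with $o(\kappa) = \kappa^{++}$. Relative to the same hypothesis, the analogue of Theorem \ref{aubrey_thm} can fail at $\aleph_\omega$.
\end{maincor}

Let us describe the idea. A small unreaped family comes from a sequence of blocks of three consecutive cardinals $\mu_i < \nu_i < \nu_i^+$, converging to $\kappa$, whose products have cofinality $\kappa^+$. Small cofinalities are also the source of the known ultrafilters of small character, so a further ingredient is needed. We show that, in our models, any ultrafilter of small character can be converted into one that concentrates on the middle cardinals $\nu_i$. This part of the argument extends the ideas of \cite{wu} from $\aleph_\omega$ to arbitrary singular cardinals. We then rule out the remaining ultrafilters by means of functions $h_i : \nu_i \to \mu_i$ that are bounded on a club in every $\gamma < \nu_i$ and yet map a continuous scale in $\prod_i \nu_i$ to a scale in $\prod_i \mu_i$. These functions do not interfere with the unreaped family.

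Section \ref{prelim_section} collects what we need about decomposability and polarized partition relations, and Section \ref{lb_section} introduces the functions just mentioned. In Section \ref{framework_section} we isolate combinatorial hypotheses that imply, in $\zfc$, that $\mf r_\kappa < \mf u_\kappa$. In Section \ref{instance_section} we force these hypotheses in two ways, proving the two clauses of the Main Theorem. Section \ref{question_section} lists some problems.

\subsection{Notation and conventions}
We follow \cite{jech} for basic notation. A set $X$ \emph{splits} a set $A$ of size $\kappa$ if $|A \cap X| = |A \setminus X| = \kappa$. A family $\mc R \subseteq [\kappa]^\kappa$ is \emph{unreaped} if no set splits all of its members, and $\mf r_\kappa$ is the least size of such a family. The cardinal $\mf d_\kappa$ is the cofinality of ${}^\kappa\kappa$ under domination modulo sets of size less than $\kappa$.

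Let $W$ be a uniform ultrafilter on a set of size $\kappa$. As in \cite{lh}, a \emph{base} for $W$ is a family $\mc B \subseteq W$ such that, for every $Y \in W$, some $A \in \mc B$ satisfies $|A \setminus Y| < \kappa$. The least size of a base is $\chi(W)$, and $\mf u_\kappa$ is the least value of $\chi(W)$. Many authors require $A \subseteq Y$ instead. This yields a cardinal between our $\mf u_\kappa$ and $2^\kappa$, so the Main Theorem holds for either definition. Two observations will be used repeatedly. First, no set splits every member of a base. Second, if an image ultrafilter $p_*W$ is again uniform on a set of size $\kappa$, then $\chi(p_*W) \leq \chi(W)$.

In a product indexed by a regular cardinal $\theta$, $f <^* g$ means that $f(i) < g(i)$ for all sufficiently large $i < \theta$. In a product indexed by a set of cardinals below $\kappa$, it means that the set of exceptions is bounded in $\kappa$. A \emph{scale} is a $<^*$-increasing and cofinal sequence. A poset is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds. A set of conditions is \emph{linked} if its members are pairwise compatible. Regular cardinals are infinite, and limit ordinals are nonzero.

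\section{Decomposability and polarized relations} \label{prelim_section}

Let $\sigma$ be regular. An ultrafilter $W$ on a set $I$ is \emph{$\sigma$-decomposable} if there is $p : I \to \sigma$ such that $\{x \mid p(x) \geq \xi\} \in W$ for all $\xi < \sigma$. Equivalently, there are sets $B_\epsilon \in W$, for $\epsilon < \sigma$, such that each point of $I$ lies in $B_\epsilon$ for only boundedly many $\epsilon$. Otherwise $W$ is \emph{$\sigma$-indecomposable}.

\begin{fact}[Kunen--Prikry \cite{kunen_prikry}] \label{kp_fact}
  If $\sigma$ is regular, then every $\sigma$-indecomposable ultrafilter is $\sigma^+$-indecomposable.
\end{fact}

The next proposition is a variant of an argument of Silver \cite{silver}.

\begin{proposition} \label{count_prop}
  Suppose that $\sigma$ is regular, $\theta \leq \sigma$, $2^\sigma = \sigma^+$, and $2^{\sigma^{++}} = \sigma^{+3}$. If $W$ is a $\sigma$-indecomposable ultrafilter on $I$, then there are at most $\sigma^+$ functions from $I$ to $\mc P(\theta)$, up to equality modulo $W$.
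\end{proposition}

\begin{proof}
  Let $\langle F_\xi \mid \xi < \sigma^{++} \rangle$ be such functions. The map $x \mapsto \langle F_\xi(x) \mid \xi < \sigma^{++} \rangle$ has at most $\sigma^{+3}$ values. By Fact \ref{kp_fact}, $W$ is indecomposable at each of $\sigma^{+3}, \sigma^{++}, \sigma^+, \sigma$, so this map takes fewer than $\sigma$ values on some $A \in W$. There are then at most $(2^\theta)^\sigma = \sigma^+$ possibilities for $F_\xi \restriction A$, so two of the functions agree on $A$.
\end{proof}

\begin{definition}
  For regular cardinals $\tau$ and $\lambda$, we write $\tau \perp \lambda$ if there is a coloring $c : \tau \times \lambda \to 2$ that is not constant on any product of an unbounded subset of $\tau$ with an unbounded subset of $\lambda$.
\end{definition}

This is the negation of the strong polarized relation for $\tau$ and $\lambda$, and it is symmetric. Putting $X_\xi = \{\gamma < \tau \mid c(\gamma, \xi) = 0\}$, it says that every unbounded $A \subseteq \tau$ meets both $X_\xi$ and $\tau \setminus X_\xi$ for all sufficiently large $\xi < \lambda$. The following facts are well known; clause (2) is from \cite{ehr}.

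\begin{proposition} \label{perp_prop}
  Let $\tau$ and $\lambda$ be regular.
  \begin{enumerate}
    \item $\tau \perp \tau$.
    \item If $2^\tau = \tau^+$, then $\tau \perp \tau^+$.
    \item If $\rho = \rho^{<\rho}$ is infinite and $\rho \leq \tau < \lambda$, then $\Add(\rho, \lambda)$ forces $\tau \perp \lambda$.
    \item Suppose that $\bb Q$ preserves the regularity of $\tau$ and $\lambda$, and that either $|\bb Q| < \lambda$ or $\bb Q$ is a union of fewer than $\min\{\tau, \lambda\}$ linked sets. Then $\bb Q$ preserves $\tau \perp \lambda$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), let $X_\xi = \xi$. For (2), enumerate $[\tau]^\tau$ in order type $\tau^+$ and let $X_\xi$ split the first $\xi$ sets. For (3), view the poset as adding subsets $\langle X_\xi \mid \xi < \lambda \rangle$ of $\tau$ with conditions of size less than $\rho$. By the $\rho^+$-c.c., each unbounded $A \subseteq \tau$ is added by a proper initial segment of this sequence. By density, $A$ meets every later $X_\xi$ and its complement.

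  For (4), suppose that $c$ witnesses $\tau \perp \lambda$, and that $p$ forces $c$ to have constant value $\varepsilon$ on a product $\dot A \times \dot C$ of unbounded sets. If $|\bb Q| < \lambda$, then some $q \leq p$ forces an unbounded ground model set $C'$ to be contained in $\dot C$. The set of $\gamma$ such that $c(\gamma, \xi) = \varepsilon$ for all $\xi \in C'$ is then unbounded, a contradiction.

  In the other case, let $\{L_s\}_s$ be the linked sets. Let $A_s$ and $C_s$ consist of the ordinals forced into $\dot A$ and $\dot C$, respectively, by some member of $L_s$ below $p$. Then $c$ is constant on each $A_s \times C_s$. Choose $q \leq p$ forcing into $\dot A$ an ordinal above all the bounded sets $A_s$, and into $\dot C$ an ordinal above all the bounded sets $C_s$. If $q \in L_s$, then $A_s$ and $C_s$ are both unbounded, again a contradiction.
\end{proof}

\section{Locally bounded functions} \label{lb_section}

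Throughout this section, $\mu$ is a regular uncountable cardinal.

\begin{definition}
  A function $h : \mu^+ \to \mu$ is \emph{locally bounded} if every limit ordinal $\gamma < \mu^+$ has a club subset on which $h$ is bounded below $\mu$.
\end{definition}

The requirement is automatic when $\cf(\gamma) < \mu$. Local boundedness persists to outer models in which $\mu$ is regular and $\mu^+$ is preserved. Our use of these functions is modeled on the theorem of Prikry and Silver \cite{prikry} that nonreflecting stationary sets make ultrafilters decomposable. It goes through the following lemma, which is proved by Todorcevic's method of walks \cite{todorcevic}.

\begin{lemma} \label{walk_lemma}
  Suppose that $h : \mu^+ \to \mu$ is locally bounded. Then there are ordinals $e(\beta, \gamma) < \mu$, for $\beta \leq \gamma < \mu^+$, such that, whenever $\delta \leq \gamma < \mu^+$ and $\delta$ is a limit ordinal,
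  \[
    e(\beta, \gamma) \geq h(\delta) \quad \text{for all sufficiently large } \beta < \delta.
  \]
\end{lemma}

\begin{proof}
  For limit $\gamma$, let $C_\gamma \subseteq \gamma$ be a club on which $h$ is bounded. For every $\gamma$, let $C_{\gamma+1} = \{\gamma\}$. Put $e(\gamma, \gamma) = 0$ and, for $\beta < \gamma$,
  \[
    e(\beta, \gamma) = \max\bigl\{\sup h[C_\gamma \cup \{\gamma\}],\ e(\beta, \min(C_\gamma \setminus \beta))\bigr\}.
  \]
  Fix $\delta$ and argue by induction on $\gamma \geq \delta$. If $\delta \in C_\gamma \cup \{\gamma\}$, then $e(\beta, \gamma) \geq h(\delta)$ for all $\beta < \delta$. Otherwise $C_\gamma \cap \delta$ is bounded in $\delta$. Then, for all large $\beta < \delta$, the ordinal $\min(C_\gamma \setminus \beta)$ equals $\gamma' = \min(C_\gamma \setminus \delta)$, and the induction hypothesis applies to $\gamma'$.
\end{proof}

Let $\bb S(\mu)$ be the set of functions $p : \delta \to \mu$, for $\delta < \mu^+$, such that every limit $\gamma \leq \delta$ has a club subset on which $p$ is bounded. We order $\bb S(\mu)$ by end-extension. A condition can be extended by one arbitrary value, and it can be lengthened at will by zeros. The union of a chain of fewer than $\mu$ conditions is a condition, so $\bb S(\mu)$ is $\mu$-directed closed. It is also $(\mu+1)$-strategically closed: if the player who moves at limit stages always appends a zero, then the union after $\mu$ moves vanishes on a club in its domain.

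Thus $\bb S(\mu)$ adds no $\mu$-sequences of ordinals, and it adds a locally bounded function from $\mu^+$ to $\mu$. If $2^\mu = \mu^+$, then $|\bb S(\mu)| = \mu^+$, so all cofinalities and all instances of $\gch$ are preserved.

\section{The general framework} \label{framework_section}

In this section we work in $\zfc$ with the following objects:
\begin{itemize}
  \item a singular strong limit cardinal $\kappa$ of cofinality $\theta \geq \omega$, and a regular cardinal $\Lambda > \kappa^+$;
  \item a normal sequence $\langle \kappa_i \mid i < \theta \rangle$ of cardinals above $\theta$ with supremum $\kappa$;
  \item for each $i < \theta$, regular cardinals $\lambda_i$, $\mu_i = \lambda_i^+$, and $\nu_i = \lambda_i^{++}$ in the interval $(\kappa_i, \kappa_{i+1})$.
\end{itemize}
Let $R_i$ be the set of regular cardinals in $(\kappa_i, \kappa_{i+1}]$. Then $R = \bigcup_{i < \theta} R_i$ is the set of all regular cardinals in $(\kappa_0, \kappa)$. Call $b \subseteq R$ \emph{thin} if $|b \cap R_i| \leq \kappa_i$ for all $i < \theta$. We also fix a set $B \subseteq R$ containing every $\lambda_i$, and we assume the following.

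\begin{enumerate}[label=(H\arabic*)]
  \item For all $i < \theta$, $2^{\lambda_i} = \mu_i$ and $2^{\nu_i} = \nu_i^+$.
  \item Both $\prod_i \nu_i$ and $\prod_i \nu_i^+$ have $<^*$-cofinal subsets of size $\kappa^+$.
  \item If $b \subseteq B$ is thin, then every subset of $\prod b$ of size less than $\Lambda$ has a $<^*$-upper bound.
  \item For all $i < \theta$ and $\tau \in R_i \setminus \{\nu_i\}$, there is $\ell(\tau) \in B$ with $\ell(\tau) > \kappa_i$ and $\tau \perp \ell(\tau)$.
  \item There are locally bounded functions $h_i : \nu_i \to \mu_i$ and a sequence $\langle d_\alpha \mid \alpha < \kappa^+ \rangle$ in $\prod_i \nu_i$ such that:
  \begin{enumerate}[label=(\alph*)]
    \item the functions $m_\alpha : i \mapsto h_i(d_\alpha(i))$ form a scale in $\prod_i \mu_i$;
    \item for every $k < \theta$, stationarily many $\alpha < \kappa^+$ admit a sequence $\langle \alpha_\epsilon \mid \epsilon < \lambda_k \rangle$ of smaller ordinals such that, for all large $i < \theta$, the sequence $\langle d_{\alpha_\epsilon}(i) \mid \epsilon < \lambda_k \rangle$ is strictly increasing with supremum $d_\alpha(i)$.
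  \end{enumerate}
\end{enumerate}

\begin{theorem} \label{framework_thm}
  Under these assumptions, $\mf r_\kappa = \kappa^+$ and $\mf u_\kappa \geq \Lambda$.
\end{theorem}

\subsection{The reaping number}

The covering device in the next proof appears in the work of Garti and Shelah; see \cite{gs_remarks}.

\begin{lemma} \label{reaping_lemma}
  $\mf r_\kappa = \kappa^+$.
\end{lemma}

\begin{proof}
  Enumerate $\mc P(\nu_i)$ as $\langle x_{i,\xi} \mid \xi < \nu_i^+ \rangle$, and fix injections $\iota_\beta : \beta \to |\beta|$ for $\beta < \kappa$. Using (H2) and (H5)(a), let $f$, $g$, and $m$ range over cofinal families of size $\kappa^+$ in $\prod_i \nu_i^+$, $\prod_i \nu_i$, and $\prod_i \mu_i$, respectively. For each such triple and each $i < \theta$, the set
  \[
    w_i = \{\xi < f(i) \mid \iota_{f(i)}(\xi) < g(i) \text{ and } \iota_{g(i)}(\iota_{f(i)}(\xi)) < m(i)\}
  \]
  has size at most $\lambda_i$. Since $2^{\lambda_i} < \nu_i$, we can choose $y_i \in [\nu_i]^{\nu_i}$ such that, for each $\xi \in w_i$, $y_i$ is either contained in or disjoint from $x_{i,\xi}$. Let $\mc R$ consist of the sets $\bigcup_{i \in T} y_i$, for all triples $(f,g,m)$ and all unbounded $T \subseteq \theta$. Then $\mc R \subseteq [\kappa]^\kappa$ and $|\mc R| \leq \kappa^+ \cdot 2^\theta = \kappa^+$.

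  Given $X \subseteq \kappa$, write $X \cap \nu_i = x_{i,\xi_i}$. Choosing $f$, then $g$, then $m$ large enough, we get $\xi_i \in w_i$ for all large $i$. There is then an unbounded $T \subseteq \theta$ such that $\bigcup_{i \in T} y_i$ is contained in or disjoint from $X$. Hence $\mc R$ is unreaped.
\end{proof}

\subsection{The ultrafilter number}

Call an ultrafilter $W$ on a set of size $\kappa$ \emph{small} if it is uniform and $\chi(W) < \Lambda$. We must show that there are no small ultrafilters. The first step adapts Wu's lower bound for regular ultrafilters \cite{wu}, which in turn follows Solomon \cite{solomon}.

\begin{lemma} \label{indec_lemma}
  A small ultrafilter is $\lambda_i$-indecomposable for all large $i < \theta$.
\end{lemma}

\begin{proof}
  Let $W$ be a small ultrafilter on $I$, with a base $\mc B$ of size less than $\Lambda$. Suppose that $T \subseteq \theta$ is unbounded and that $p_i : I \to \lambda_i$ witnesses decomposability for each $i \in T$. For $A \in \mc B$, $i \in T$, and $\xi < \lambda_i$, choose $E_{A,i,\xi} \subseteq A$ of size $\lambda_i$ on which $p_i \geq \xi$. For $k \in T$, the set
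  \[
    \bigcup\{E_{A,i,\xi} \mid i \in T \cap k,\ \xi < \lambda_i\}
  \]
  has size at most $\kappa_k$, so $p_k$ is bounded on it by some $f_A(k) < \lambda_k$. By (H3), there is $f \in \prod_{i \in T} \lambda_i$ with $f_A <^* f$ for all $A \in \mc B$.

  Partition $T$ into unbounded sets $T_0$ and $T_1$. Let $X$ be the set of $x \in I$ for which $\{i \in T \mid p_i(x) \geq f(i)\}$ has a maximum and this maximum lies in $T_0$. Fix $A \in \mc B$. If $i \in T$ is so large that $f_A(k) < f(k)$ for all $k \in T$ above $i$, then the maximum equals $i$ for every $x \in E_{A,i,f(i)}$. Letting $i$ vary over $T_0$ and over $T_1$, we see that $X$ splits $A$. So $X$ splits every member of $\mc B$, a contradiction.
\end{proof}

For $b \subseteq R$, let $\Sigma b = \{(\tau, \gamma) \mid \tau \in b,\ \gamma < \tau\}$. For $A \subseteq \Sigma b$, let $A_\tau = \{\gamma \mid (\tau, \gamma) \in A\}$. An ultrafilter $W$ on $\Sigma b$ is \emph{unbounded} if it contains $\{(\tau, \gamma) \mid \gamma > f(\tau)\}$ for every $f \in \prod b$. In that case, every $A \in W$ satisfies $|A_\tau| = \tau$ for some $\tau$. If $W$ also contains $\{(\tau, \gamma) \mid \tau > \rho\}$ for every $\rho < \kappa$, then the set of such $\tau$ is unbounded in $\kappa$, and so every member of $W$ has size $\kappa$. Note that a small ultrafilter on $\Sigma b$ contains all these tail sets.

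The descent in the first half of the next proof is in the spirit of Kanamori \cite{kanamori} and of Wu's dichotomy at $\aleph_\omega$ \cite{wu}.

\begin{lemma} \label{normal_lemma}
  If there is a small ultrafilter, then there is a small unbounded ultrafilter on $\Sigma b$ for some thin $b \subseteq R$.
\end{lemma}

\begin{proof}
  Let $U$ be a small ultrafilter on $\kappa$, with a base $\mc B$ of size less than $\Lambda$. By Lemma \ref{indec_lemma}, fix $k < \theta$ such that $U$ is $\sigma$-indecomposable, where $\sigma = \lambda_k$. Let $T = \theta \setminus (k+1)$. We first show that, for each $i \in T$, there are a set $b_i$ of at most $\kappa_i$ regular cardinals in $(\kappa_i, \kappa)$ and a map $p_i : \kappa \to \Sigma b_i$ such that $(p_i)_*U$ is unbounded.

  Fix $i \in T$. By a \emph{cover} we mean a family of at most $\kappa_i$ sets, each of size less than $\kappa$, whose union is $\kappa$. Covers exist because $\theta < \kappa_i$. For a cover $\mc C$, let $s_{\mc C}(x)$ be the least size of a member of $\mc C$ containing $x$. Say that a cover $\mc C' \supseteq \mc C$ \emph{improves} $\mc C$ if $s_{\mc C'} < s_{\mc C}$ modulo $U$. Suppose that every cover can be improved. Since $\sigma < \kappa_i$, we can then build an increasing chain $\langle \mc C_\epsilon \mid \epsilon < \sigma \rangle$ of covers in which $\mc C_{\epsilon+1}$ improves $\mc C_\epsilon$. For each $x$, the sequence $\langle s_{\mc C_\epsilon}(x) \mid \epsilon < \sigma \rangle$ is nonincreasing, so it drops only finitely often. The sets $\{x \mid s_{\mc C_{\epsilon+1}}(x) < s_{\mc C_\epsilon}(x)\}$ therefore show that $U$ is $\sigma$-decomposable, a contradiction.

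  So fix a cover $\mc C$ that cannot be improved. For each $x$, choose $P_x \in \mc C$ of size $s_{\mc C}(x)$ containing $x$. By uniformity, $P_x$ is infinite for $U$-almost all $x$. For infinite $P \in \mc C$, let $\tau_P = \cf(|P|)$, and write $P$ as an increasing union $\bigcup_{\gamma < \tau_P} P^\gamma$ of sets of smaller cardinality. We have $\tau_{P_x} > \kappa_i$ for almost all $x$, since otherwise adding all $P^\gamma$ with $\tau_P \leq \kappa_i$ would improve $\mc C$. Let $b_i$ be the set of those $\tau_P$ that exceed $\kappa_i$. Put
  \[
    p_i(x) = (\tau_{P_x}, \min\{\gamma \mid x \in P_x^\gamma\})
  \]
  for almost all $x$, and define $p_i$ arbitrarily elsewhere. If some $f \in \prod b_i$ witnessed that $(p_i)_*U$ is not unbounded, then adding the sets $P^{f(\tau_P)}$ would improve $\mc C$. Thus $b_i$ and $p_i$ are as required.

  Now let $b = \bigcup_{i \in T} b_i$. This set is thin, because only the sets $b_i$ with $i \leq i'$ can meet $R_{i'}$. Let $D$ be a uniform ultrafilter on $T$, and let
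  \[
    U' = \bigl\{Y \subseteq T \times \kappa \bigm| \{i \mid \{x \mid (i,x) \in Y\} \in U\} \in D\bigr\}.
  \]
  Let $W$ be the image of $U'$ under $(i,x) \mapsto p_i(x)$. Then $W$ is an unbounded ultrafilter on $\Sigma b$ containing $\{(\tau,\gamma) \mid \tau > \rho\}$ for all $\rho < \kappa$, so all its members have size $\kappa$.

  It remains to see that $\chi(U') < \Lambda$. By (H1) and Proposition \ref{count_prop}, there is a family $\mc F$ of at most $\sigma^+$ functions from $\kappa$ to $\mc P(T)$ that represents every such function modulo $U$. For $F \in \mc F$ and $A \in \mc B$, let
  \[
    Y_{F,A} = \{(i,x) \mid x \in A \text{ and } i \in F(x)\}.
  \]
  Given $Y \in U'$, choose $F \in \mc F$ equal modulo $U$ to $x \mapsto \{i \mid (i,x) \in Y\}$. Then choose $A \in \mc B$ on which these two functions agree with fewer than $\kappa$ exceptions. We have $Y_{F,A} \in U'$ and $|Y_{F,A} \setminus Y| < \kappa$. Hence $\chi(W) \leq \chi(U') \leq |\mc B| \cdot \sigma^+ < \Lambda$.
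\end{proof}

\begin{lemma} \label{concentration_lemma}
  If $b \subseteq R$ is thin and contains no $\nu_i$, then there is no small unbounded ultrafilter on $\Sigma b$.
\end{lemma}

\begin{proof}
  Suppose that $W$ is such an ultrafilter, with a base $\mc B$ of size less than $\Lambda$. For $\tau \in b$, let $\langle X^\tau_\xi \mid \xi < \ell(\tau) \rangle$ be subsets of $\tau$ witnessing $\tau \perp \ell(\tau)$. If $\tau \in R_i$ and $\ell(\tau) \in R_k$, then $i \leq k$. So, for each $k$, at most $\kappa_k$ members of $b$ are sent into $R_k$ by $\ell$. In particular, $\ell[b]$ is a thin subset of $B$.

  Suppose that $A \in \mc B$, $\tau \in b \cap R_i$, and $|A_\tau| = \tau$. Partition $A_\tau$ into $\kappa_i$ sets of size $\tau$. Since $\ell(\tau)$ is regular and larger than $\kappa_i$, there is $\xi_{A,\tau} < \ell(\tau)$ such that, for all $\xi \geq \xi_{A,\tau}$, each of these sets meets both $X^\tau_\xi$ and its complement. By the previous paragraph,
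  \[
    f_A(\lambda) = \sup\{\xi_{A,\tau} \mid \tau \in b,\ |A_\tau| = \tau,\ \ell(\tau) = \lambda\}
  \]
  defines an element of $\prod \ell[b]$. By (H3), fix $f \in \prod \ell[b]$ with $f_A <^* f$ for all $A \in \mc B$, and let
  \[
    X = \{(\tau, \gamma) \in \Sigma b \mid \gamma \in X^\tau_{f(\ell(\tau))}\}.
  \]
  For each $A \in \mc B$, there are unboundedly many $i < \theta$ such that $|A_\tau| = \tau$ for some $\tau \in b \cap R_i$. For all sufficiently large such $i$, both $A_\tau \cap X_\tau$ and $A_\tau \setminus X_\tau$ have size at least $\kappa_i$. Thus $X$ splits every member of $\mc B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{framework_thm}]
  In view of Lemma \ref{reaping_lemma}, suppose toward a contradiction that there is a small ultrafilter. Let $W$ be given by Lemma \ref{normal_lemma}. By Lemma \ref{concentration_lemma}, $W$ concentrates on pairs of the form $(\nu_i, \gamma)$, so we may regard it as a small unbounded ultrafilter on $I = \Sigma\{\nu_i \mid i < \theta\}$.

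  Suppose that $q$ is a function on $I$ with $q(\nu_i, \gamma) < \mu_i$ everywhere. We claim that, for some $\beta < \kappa^+$,
  \begin{equation} \label{bound_eq}
    \{(\nu_i, \gamma) \mid q(\nu_i, \gamma) < m_\beta(i)\} \in W.
  \end{equation}
  If not, then by (H5)(a) the image of $W$ under $(\nu_i, \gamma) \mapsto (\mu_i, q(\nu_i, \gamma))$ is an unbounded ultrafilter on $\Sigma\{\mu_i \mid i < \theta\}$. It contains all the tail sets, so it is uniform and hence small. This contradicts Lemma \ref{concentration_lemma}.

  Let $e_i$ be obtained from $h_i$ by Lemma \ref{walk_lemma}. For $\alpha < \kappa^+$, let $q_\alpha(\nu_i, \gamma) = e_i(d_\alpha(i), \gamma)$ if $\gamma \geq d_\alpha(i)$, and let $q_\alpha(\nu_i, \gamma) = 0$ otherwise. Choose $\beta(\alpha) < \kappa^+$ satisfying \eqref{bound_eq} for $q_\alpha$.

  Fix any $k < \theta$. By (H5)(b), there are $\alpha < \kappa^+$ closed under $\beta(\cdot)$, ordinals $\alpha_\epsilon < \alpha$ for $\epsilon < \lambda_k$, and $i_0 < \theta$ such that $\langle d_{\alpha_\epsilon}(i) \mid \epsilon < \lambda_k \rangle$ is strictly increasing with supremum $d_\alpha(i)$ for all $i \geq i_0$. Since $m_{\beta(\alpha_\epsilon)} <^* m_\alpha$, each of the sets
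  \[
    B_\epsilon = \{(\nu_i, \gamma) \mid i \geq i_0,\ \gamma > d_\alpha(i),\ e_i(d_{\alpha_\epsilon}(i), \gamma) < h_i(d_\alpha(i))\}
  \]
  belongs to $W$. By Lemma \ref{walk_lemma} with $\delta = d_\alpha(i)$, each point $(\nu_i, \gamma)$ lies in $B_\epsilon$ for only boundedly many $\epsilon < \lambda_k$. So $W$ is $\lambda_k$-decomposable. As $k$ was arbitrary, this contradicts Lemma \ref{indec_lemma}.
\end{proof}

\section{Specific models} \label{instance_section}

Both models are obtained by singularizing a measurable cardinal $\kappa$. We first build the relevant structure into the ultrapowers by normal measures on $\kappa$. The generic sequence then transfers it to the cardinals below $\kappa$.

\subsection{Suitable measures}

\begin{definition}
  Suppose that $\Lambda = 2^\kappa$ is regular and larger than $\kappa^+$. Let $U$ be a normal measure on $\kappa$ with ultrapower $j : V \to M$, and let $\mu = (\Lambda^+)^M$ and $\nu = (\Lambda^{++})^M$. We call $U$ \emph{suitable} if the following hold.
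  \begin{enumerate}[label=(M\arabic*)]
    \item In $M$, $2^\kappa = \Lambda$, $\gch$ holds at $\Lambda^{+n}$ for $n \leq 3$, and $\tau \perp \Lambda$ for all regular $\tau \in [\kappa, \Lambda)$.
    \item In $M$ there is a locally bounded $h : \nu \to \mu$, and in $V$ there is a normal sequence $\langle \delta_\alpha \mid \alpha < \kappa^+ \rangle$ cofinal in $\nu$, such that $\langle h(\delta_\alpha) \mid \alpha < \kappa^+ \rangle$ is strictly increasing and cofinal in $\mu$.
  \end{enumerate}
\end{definition}

Let $\theta < \kappa$ be regular, and let $\langle U_i \mid i < \theta \rangle$ be a sequence of suitable measures, possibly with repetitions, with ultrapowers $j_i : V \to M_i$. A \emph{slalom} is a function $S \in V$ on $\kappa$ such that $S(\rho) \subseteq \kappa$ and $|S(\rho)| \leq |\rho|$ for all $\rho$. Consider a $\kappa^+$-c.c.\ extension $V[G]$ containing a normal sequence $\langle \kappa_i \mid i < \theta \rangle$ of $V$-inaccessible cardinals, cofinal in $\kappa$, with these two properties.
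\begin{enumerate}[label=(G\arabic*)]
  \item If $\langle A_i \mid i < \theta \rangle \in V$ and each $A_i \in U_i$, then $\kappa_i \in A_i$ for all large $i$.
  \item For every $f \in \prod_i \kappa_{i+1}$ in $V[G]$, there is a slalom $S$ with $f(i) \in S(\kappa_i)$ for all large $i$.
\end{enumerate}
Let $\lambda_i = 2^{\kappa_i}$, $\mu_i = \lambda_i^+$, and $\nu_i = \lambda_i^{++}$, all computed in $V$. By (G1), after discarding an initial segment of the sequence, we may assume that each $\lambda_i$ is regular in $V$ and that $V$ satisfies the statements of (M1) with $\kappa_i$ and $\lambda_i$ in place of $\kappa$ and $\Lambda$. We assume also that $\lambda_i$, $\mu_i$, and $\nu_i$ remain regular in $V[G]$. A function that lies in a given product except on a bounded set is tacitly redefined to be $0$ on that set.

\begin{lemma} \label{transfer_lemma}
  In this situation, the following hold.
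  \begin{enumerate}
    \item Suppose that, in $V$, $\eta > \kappa$ is regular, $t_i : \kappa \to \kappa + 1$, and $\langle [f_{i,\alpha}]_{U_i} \mid \alpha < \eta \rangle$ is strictly increasing and cofinal in $[t_i]_{U_i}$, for each $i < \theta$. Then the functions $i \mapsto f_{i,\alpha}(\kappa_i)$ form a scale in $\prod_i \min\{t_i(\kappa_i), \kappa_{i+1}\}$ in $V[G]$.
    \item In $V[G]$, \textup{(H5)} holds and $\prod_i \nu_i$ has a scale of length $\kappa^+$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We may assume that each $f_{i,\alpha}$ maps into $\kappa$. By (G1), for fixed $\alpha$ and all large $i$, $f_{i,\alpha}(\kappa_i) < t_i(\kappa_i)$ and $\kappa_{i+1}$ is closed under $f_{i,\alpha}$. So the functions lie in the product, and by (G1) again they are $<^*$-increasing. Let $f$ be any member of the product, and let $S$ be given by (G2). Each $[S]_{U_i}$ has size at most $\kappa$. Hence there is a single $\alpha < \eta$ such that $[S]_{U_i} \cap [t_i]_{U_i} \subseteq [f_{i,\alpha}]_{U_i}$ for all $i$. By (G1), $f(i) < f_{i,\alpha}(\kappa_i)$ for all large $i$.

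  (2) In $V$, let $\rho \mapsto h_{i,\rho}$ and $d_{i,\alpha}$ represent the objects $h$ and $\delta_\alpha$ of (M2) for $U_i$. Put $h_i = h_{i,\kappa_i}$ and $d_\alpha(i) = d_{i,\alpha}(\kappa_i)$. For all large $i$, $h_i : \nu_i \to \mu_i$ is locally bounded in $V$, and hence in $V[G]$. For the other $i$, replace $h_i$ by the zero function. By (1), $\langle d_\alpha \mid \alpha < \kappa^+ \rangle$ is a scale in $\prod_i \nu_i$. Applying (1) to the functions $\rho \mapsto h_{i,\rho}(d_{i,\alpha}(\rho))$ gives (H5)(a).

  For (H5)(b), fix $k < \theta$. The set of $\alpha < \kappa^+$ of $V$-cofinality $\lambda_k$ remains stationary, by the chain condition. Given such an $\alpha$, choose in $V$ a strictly increasing sequence $\langle \alpha_\epsilon \mid \epsilon < \lambda_k \rangle$ cofinal in $\alpha$. Since $\lambda_k < \kappa$, the function $\rho \mapsto \langle d_{i,\alpha_\epsilon}(\rho) \mid \epsilon < \lambda_k \rangle$ represents in $M_i$ a strictly increasing sequence with supremum $[d_{i,\alpha}]_{U_i}$. Now apply \L o\'s's theorem and (G1).
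\end{proof}

\subsection{The model at \texorpdfstring{$\aleph_\omega$}{aleph omega}}

In this subsection $\Lambda = \kappa^{++}$. Call a definable elementary embedding $j : V \to M$ with critical point $\kappa$ \emph{correct} if ${}^\kappa M \subseteq M$, $(\kappa^{++})^M = \kappa^{++}$, and every element of $M$ has the form $j(f)(a)$ with $\dom(f) = \kappa$ and $a < \kappa^{++}$. (Given the other requirements and $\gch$, the last one is obtained by passing to the derived extender.) We use the two standard steps in the consistency proof for the failure of $\gch$ at a measurable cardinal.

\begin{fact}[Gitik \cite{gitik_negation}] \label{gitik_fact}
  If $o(\kappa) = \kappa^{++}$ is consistent, then so is $\gch$ together with the existence of a correct embedding.
\end{fact}

\begin{fact}[Woodin; see the construction in {\cite[\S 25]{cummings_handbook}}] \label{woodin_fact}
  Suppose that $V_1 \models \gch$ and $j_1 : V_1 \to M_1$ is correct. Let $G_1$ be generic over $V_1$ for the Easton support iteration of $\Add(\rho, \rho^{++})$ at inaccessible $\rho < \kappa$. Then $V_1[G_1]$ has a generic extension $V$, with the same cofinalities as $V_1$ and the same $V_\kappa$ as $V_1[G_1]$, in which $2^\kappa = \kappa^{++}$ and $j_1$ lifts to a definable elementary embedding $j : V \to M$.
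\end{fact}

\begin{lemma} \label{woodin_measure_lemma}
  Relative to $o(\kappa) = \kappa^{++}$, it is consistent that $2^\kappa = \kappa^{++}$ and there is a suitable measure, with ultrapower $j : V \to M$, such that $\cf(j(\kappa)) = \kappa^+$ and $V$ contains an $M$-generic filter $K$ for $\Col(\kappa^{+4}, {<}j(\kappa))^M$.
\end{lemma}

\begin{proof}
  By Fact \ref{gitik_fact}, start with $V_0 \models \gch$ and a correct $j_0 : V_0 \to M_0$. Let $\kappa' = j_0(\kappa)$, $\mu = (\kappa^{+3})^{M_0}$, and $\nu = (\kappa^{+4})^{M_0}$. Call an inner model $N$ \emph{narrow} if $V^N_{\kappa'}$ is the union of $\kappa^+$ sets, each of which belongs to $N$ and has size at most $\Lambda$ there. The sets $j_0(f)[\Lambda]$, for $f : \kappa \to V_\kappa$, show that $M_0$ is narrow. By interpreting names, we see that narrowness passes to generic extensions by $\kappa'$-c.c.\ posets contained in $V_{\kappa'}$.

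  Suppose that $N$ is narrow and closed under $\kappa$-sequences, and that $\kappa'$ is inaccessible in $N$. Then every $N$-regular cardinal in $(\Lambda, \kappa']$ has cofinality $\kappa^+$. Moreover, if $\bb Q \subseteq V^N_{\kappa'}$ is $\Lambda^+$-closed and $\kappa'$-c.c.\ in $N$, then we can build an $N$-generic filter for $\bb Q$ in $\kappa^+$ steps. At each step we meet all the maximal antichains lying in one of the $\kappa^+$ sets.

  Let $G_0$ be generic for the Easton support iteration of $\bb S(\rho^{+3})$ at inaccessible $\rho < \kappa$, and let $V_1 = V_0[G_0]$. This iteration is $\kappa$-c.c.\ and preserves cofinalities and $\gch$. In $V_1$, the model $M_0[G_0]$ is narrow and closed under $\kappa$-sequences. Let $\langle N_\alpha \mid \alpha < \kappa^+ \rangle$ witness narrowness, and let $\langle \xi_\alpha \mid \alpha < \kappa^+ \rangle$ be strictly increasing and cofinal in $\mu$. Build a decreasing sequence $\langle p_\alpha \mid \alpha < \kappa^+ \rangle$ in $\bb S(\mu)^{M_0[G_0]}$, taking unions at limit stages, such that $p_{\alpha+1}$ extends $p_\alpha \cat \langle \xi_\alpha \rangle$ and lies in every dense open set belonging to $N_\alpha$. Then $h = \bigcup_\alpha p_\alpha$ is generic over $M_0[G_0]$. The ordinals $\delta_\alpha = \dom(p_\alpha)$ form a normal sequence cofinal in $\nu$, and $h(\delta_\alpha) = \xi_\alpha$.

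  The model $M_0[G_0][h]$ is still narrow and closed under $\kappa$-sequences. So we can build in $V_1$ a generic $G_{\mathrm{tail}}$ over it for the rest of the image iteration. We lift $j_0$ to $j_1 : V_1 \to M_1 = M_0[G_0][h][G_{\mathrm{tail}}]$, which is a correct embedding of $V_1$. Now apply Fact \ref{woodin_fact} to obtain $G_1$ and $j : V \to M$.

  For every inaccessible $\rho < \kappa$, $V$ satisfies the statements of (M1) with $\rho$ and $\rho^{++}$ in place of $\kappa$ and $\Lambda$. This follows from Proposition \ref{perp_prop}(3) and the closure of the iteration after stage $\rho$. So (M1) holds. By elementarity, $M$ is a generic extension of $M_1$ with the same cofinalities, so $h$ and $\langle \delta_\alpha \mid \alpha < \kappa^+ \rangle$ witness (M2).

  We check that $j$ is the ultrapower by its derived normal measure. The elementary hull $\{j(f)(\kappa) \mid f \in V\}$ contains every subset of $\kappa$ and a bijection from $\mc P(\kappa)$ onto $\Lambda$, so it includes $\Lambda$. Since $j$ lifts $j_1$, every element of $M$ has the form $j(f)(a)$ with $a < \Lambda$. Hence the hull is all of $M$.

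  Finally, $M$ is narrow, because it has the same $V_{\kappa'}$ as $M_1[j(G_1)]$. This gives $\cf(j(\kappa)) = \kappa^+$ and the filter $K$.
\end{proof}

Work in this model, and let $U$ be the suitable measure. Write $\bb C(\rho, \rho')$ for $\Col(\rho^{+4}, {<}\rho')$. We force with the usual Prikry forcing with interleaved collapses guided by $K$ (see \cite{cummings_gch}, or \cite{golshani} for an exposition). A condition is a sequence
\[
  \langle c_{-1}, \rho_0, c_0, \ldots, \rho_{n-1}, c_{n-1}, A, H \rangle
\]
such that, writing $\rho_n = \kappa$:
\begin{itemize}
  \item $\rho_0 < \cdots < \rho_{n-1} < \kappa$ are inaccessible;
  \item $c_{-1} \in \Col(\omega_1, {<}\rho_0)$ and $c_m \in \bb C(\rho_m, \rho_{m+1})$ for $m < n$;
  \item $A \in U$ consists of inaccessibles above all $\rho_m$ with $m < n$;
  \item $H(\rho) \in \bb C(\rho, \kappa)$ for $\rho \in A$, and $[H]_U \in K$.
\end{itemize}
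To extend a condition, one strengthens the $c_m$, appends pairs $\rho, c$ with $\rho \in A$ and $c \leq H(\rho)$, shrinks $A$, and strengthens $H$ pointwise. The extension is \emph{direct} if no pairs are appended.

We recall the standard properties of this forcing. It is $\kappa^+$-c.c.\ and has size $2^\kappa$. Cutting a condition just after one of its points $\rho$ divides it into a \emph{lower part} and an \emph{upper part}, and there are $\rho$ lower parts ending in $\rho$. The upper parts form a poset $\bb U_\rho$ of the same kind, which has the Prikry property and whose direct extension order is $\rho^{+4}$-closed. Let $G$ be generic, with Prikry sequence $\langle \kappa_n \mid n < \omega \rangle$. Then (G1) holds with every $U_n$ equal to $U$. Every subset of $\kappa_n^{+3}$ in $V[G]$ is added by the poset
\[
  \bb L_n = \Col(\omega_1, {<}\kappa_0) \times \prod_{m < n} \bb C(\kappa_m, \kappa_{m+1}),
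\]
which has size $\kappa_n$. In $V[G]$, $\kappa = \aleph_\omega$ is strong limit, $2^\kappa = \kappa^{++} = \Lambda$, and the cardinals in $(\kappa_n, \kappa_{n+1}]$ are
\[
  \kappa_n^+, \qquad \lambda_n = \kappa_n^{++}, \qquad \mu_n = \kappa_n^{+3}, \qquad \nu_n = \kappa_n^{+4}, \qquad \kappa_{n+1},
\]
where the successors are those of $V$.

The next lemma is a form of the familiar bounding lemma for this forcing.

\begin{lemma}
  \textup{(G2)} holds in $V[G]$.
\end{lemma}

\begin{proof}
  Let $\dot f$ name an element of $\prod_n \kappa_{n+1}$. We remove in turn the dependence of $\dot f(n)$ on the part of the generic above $\kappa_{n+1}$, on $\kappa_{n+1}$ itself, and on the collapse between $\kappa_n$ and $\kappa_{n+1}$.

  Fix an inaccessible $\rho' < \kappa$. For each $n$, each lower part $t$ ending in $\rho_{n+1} = \rho'$, and each $\gamma < \rho'$, consider the following sentence of the forcing language of $\bb U_{\rho'}$: ``some $u$ in the generic filter satisfies $t \cat u \Vdash \dot f(n) = \gamma$''. There are $\rho'$ such sentences. So, for densely many $c \in \bb C(\rho', \kappa)$, some condition $\langle c, A, H \rangle$ decides them all. By the genericity of $K$, we can choose such conditions
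  \[
    u_{\rho'} = \langle H^0(\rho'), A_{\rho'}, H_{\rho'} \rangle
  \]
  with $[H^0]_U \in K$. Define a partial function $F$ by letting $F(t) = \gamma$ if $t \cat u_{\rho'} \Vdash \dot f(n) = \gamma$. If $u \leq u_{\rho'}$ and $t \cat u \Vdash \dot f(n) = \gamma$, then $u_{\rho'}$ forces the corresponding sentence, and so $F(t) = \gamma$.

  Next, let $s$ be a lower part ending in $\rho$, and let $c \in \bb C(\rho, \kappa)$. By normality, there is $A_{s,c} \in U$ on which $\rho' \mapsto F(s \cat \langle c, \rho' \rangle)$ is either nowhere defined or constant. In the second case, let $F^*(s,c)$ be the constant value. Once defined, $F^*(s,c)$ does not change when $c$ is strengthened. By the closure of $\bb C(\rho, \kappa)$, there are densely many $c$ such that, for every $s$ ending in $\rho$, either $F^*(s,c)$ is defined or $F^*(s,c')$ is undefined for all $c' \leq c$. Choose such a condition $H^1(\rho)$ for each inaccessible $\rho$, with $[H^1]_U \in K$. Let $S(\rho)$ be the set of all values $F^*(s, H^1(\rho))$ with $s$ ending in $\rho$. Then $S$ is a slalom.

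  Any $\kappa$ members of $K$ have a lower bound in $K$, because ${}^\kappa M \subseteq M$. So, by normality, there are $A^* \in U$ and $H^*$ with $[H^*]_U \in K$ such that every $\rho \in A^*$ satisfies:
  \begin{itemize}
    \item $\rho \in A_{\rho'}$ and $H^*(\rho) \leq H_{\rho'}(\rho)$ for all inaccessible $\rho' < \rho$;
    \item $\rho \in A_{s,c}$ for all $s, c \in V_\rho$;
    \item $H^*(\rho)$ extends both $H^0(\rho)$ and $H^1(\rho)$.
  \end{itemize}
  By density, $G$ contains a condition $p$ whose last two entries refine $A^*$ and $H^*$. Suppose that $\kappa_n$ does not appear in $p$. Take an extension of $p$ in $G$ that decides $\dot f(n)$ and has the form $s \cat \langle c, \kappa_{n+1} \rangle \cat u$. Then $u \leq u_{\kappa_{n+1}}$ and $c \leq H^1(\kappa_n)$. Hence
  \[
    f(n) = F(s \cat \langle c, \kappa_{n+1} \rangle) = F^*(s,c) = F^*(s, H^1(\kappa_n)) \in S(\kappa_n). \qedhere
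  \]
\end{proof}

\begin{proof}[Proof of the Main Theorem, clause (1)]
  We verify (H1)--(H5) in $V[G]$, with $B = \{\lambda_n \mid n < \omega\}$.

  The subsets of $\lambda_n$ are added by $\bb L_n$, so $2^{\lambda_n} = \mu_n$. The subsets of $\nu_n$ are added by $\bb L_{n+1}$, so $2^{\nu_n} = \kappa_{n+1} = \nu_n^+$. This is (H1).

  Lemma \ref{transfer_lemma}(2) gives (H5) and the first half of (H2). Since $\cf(j(\kappa)) = \kappa^+$, Lemma \ref{transfer_lemma}(1), with $t_n$ constantly $\kappa$, gives the second half. With $t_n(\rho) = \rho^{++}$, it gives a scale of length $\Lambda$ in $\prod_n \lambda_n$, and (H3) follows.

  For (H4), the relations $\kappa_n \perp \lambda_n$ and $\kappa_n^+ \perp \lambda_n$ hold in $V$. By Proposition \ref{perp_prop}(4), they survive forcing with $\bb L_n$, and so they hold in $V[G]$. Clauses (1) and (2) of that proposition give $\lambda_n \perp \lambda_n$ and $\mu_n \perp \lambda_n$ in $V[G]$. We may thus put $\ell(\kappa_n^+) = \ell(\lambda_n) = \ell(\mu_n) = \lambda_n$ and $\ell(\kappa_{n+1}) = \lambda_{n+1}$.

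  Theorem \ref{framework_thm} now yields $\mf r_\kappa = \kappa^+$ and $\mf u_\kappa = \kappa^{++} = 2^\kappa$.
\end{proof}

\subsection{Arbitrary cofinalities and gaps}

Assume the hypotheses of clause (2) of the Main Theorem. We will not interleave collapses this time. Instead, we construct measures for which all regular cardinals of the ultrapower in the interval $(\Lambda^{+3}, j(\kappa)]$ have large cofinality in $V$.

Let $\mu = \Lambda^+$ and $\nu = \Lambda^{++}$. Perform Laver's preparation \cite{laver} above $\theta$, and call the result $V_0$. In $V_0$, $\gch$ holds at and above $\kappa$, and the supercompactness of $\kappa$ is indestructible by $\kappa$-directed closed forcing. Let $h$ be generic over $V_0$ for $\bb S(\mu)$, and let $V_1 = V_0[h]$. Let $\bb A$ be the poset of partial functions from $\Lambda \times \kappa$ to $V_\kappa$ of size less than $\kappa$, which is equivalent to $\Add(\kappa, \Lambda)$. Let $g : \Lambda \times \kappa \to V_\kappa$ be $\bb A$-generic over $V_1$, and let $V = V_1[g]$. In $V$, $\kappa$ is supercompact, $2^\kappa = \Lambda$, $\gch$ holds at and above $\Lambda$, and $\tau \perp \Lambda$ for all regular $\tau \in [\kappa, \Lambda)$.

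\begin{lemma} \label{fat_lemma}
  In $V$, for every $\Phi : [\nu^+]^{\leq \kappa} \to [\nu^+]^{\leq \Lambda}$, there is $z \in [\nu^+]^\Lambda$ such that:
  \begin{enumerate}
    \item $\Phi(y) \subseteq z$ for all $y \in [z]^{\leq \kappa}$;
    \item the order type of $z$ has cofinality $\kappa^+$;
    \item there is a normal sequence $\langle \delta_\alpha \mid \alpha < \kappa^+ \rangle$ of elements of $z \cap \nu$, cofinal in $z \cap \nu$, such that $\langle h(\delta_\alpha) \mid \alpha < \kappa^+ \rangle$ is a strictly increasing cofinal sequence in $z \cap \mu$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\bb A$ is $\kappa^+$-c.c.\ and $2^\kappa = \Lambda$, there is a function $\Phi'$ of the same kind in $V_1$ such that $\Phi(y) \subseteq \Phi'(y')$ whenever $y \subseteq y' \in \dom(\Phi')$. If $z \in V_1$, then every $y \in [z]^{\leq \kappa}$ is contained in some $y' \in [z]^{\leq \kappa} \cap V_1$. So it suffices to prove the lemma in $V_1$, which we do by a density argument in $V_0$.

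  Let $p_0 \in \bb S(\mu)$, let $\dot\Phi$ name the function, and let $z_0 = \Lambda$. We build decreasing conditions $p_\alpha$ and increasing sets $z_\alpha \in [\nu^+]^\Lambda$, for $\alpha \leq \kappa^+$, taking unions at limit stages. Given $p_\alpha$ and $z_\alpha$, put
  \[
    \delta_\alpha = \dom(p_\alpha) \quad \text{and} \quad \xi_\alpha = \sup(z_\alpha \cap \mu) + 1.
  \]
  Since $\Lambda^\kappa = \Lambda$ and $\bb S(\mu)$ is $\mu$-closed, there is $p_{\alpha+1} \leq p_\alpha \cat \langle \xi_\alpha \rangle$ that decides $\dot\Phi(y)$ for all $y \in [z_\alpha]^{\leq \kappa}$ and whose domain includes $z_\alpha \cap \nu$. Let $z_{\alpha+1}$ be the union of $z_\alpha$, the decided values, and $\{\delta_\alpha, \xi_\alpha, \sup(z_\alpha) + 1\}$. As $\kappa^+ < \mu$, the union $p_{\kappa^+}$ is a condition, and it forces that $z_{\kappa^+}$ is as required.
\end{proof}

We now realize such a set $z$ inside a normal ultrapower. The method of altering values of a Cohen generic on the target side is due to Woodin (see \cite[\S 25]{cummings_handbook}). Gitik and Sharon \cite{gitik_sharon} use it to prescribe values at $\kappa$. Here we need to control exactly which objects are represented.

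\begin{lemma} \label{surgery_lemma}
  In $V$, let $x$ be a sequence of fewer than $\kappa$ normal measures on $\kappa$. Then there is a suitable measure $U$, with ultrapower $j_U : V \to M$, such that $x \in M$ and:
  \begin{enumerate}[label=\textup{(M\arabic*)}, start=3]
    \item $(\Lambda^{+3})^M$ has cofinality $\kappa^+$ in $V$;
    \item every subset of $j_U(\kappa)$ in $V$ of size less than $\Lambda$ is contained in a set $T \in M$ such that $M \models |T| \leq \Lambda^{+3}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $j : V \to N$ witness that $\kappa$ is $\nu^{++}$-supercompact. Then $N$ satisfies the statements of (M1), $h$ is locally bounded in $N$, and $j(V_\kappa)$ contains all of its subsets of size at most $\nu^+$. Call $Z \subseteq j(V_\kappa)$ \emph{closed} if ${}^\kappa Z \subseteq Z$ and $Z$ is closed under $j(F)$ for every $F : V_\kappa \to V_\kappa$ in $V$. The least closed set $\mathrm{cl}(Y)$ containing a given $Y$ has size at most $(|Y| + \Lambda)^\kappa$.

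  \textbf{Step 1: choosing a closed set.} Build an increasing chain $\langle X_\beta \mid \beta < \Lambda \rangle$ of closed sets of size $\nu^+$, with $\nu^+ \cup \{h, x\} \subseteq X_0$ and $X_\beta \in X_{\beta+1}$. Its union $X$ is closed. Let $P = \{h, x\} \cup \{X_\beta \mid \beta < \Lambda\}$, and fix a bijection $\varphi : \nu^+ \to X$. Apply Lemma \ref{fat_lemma} to
  \[
    \Phi(y) = \varphi^{-1}\bigl[\mathrm{cl}(\varphi[y] \cup y \cup P)\bigr] \cup (\varphi[y] \cap \nu^+)
  \]
  to obtain $z$, and let $Z = \varphi[z]$. Then $Z$ is closed, $P \subseteq Z \subseteq X$, and $Z \cap \nu^+ = z$. Enumerate $Z$ as $\langle x_\beta \mid \beta < \Lambda \rangle$.

  \textbf{Step 2: altering the embedding.} By elementarity, $N = N_1[j(g)]$, where $j \restriction V_1 : V_1 \to N_1$ is elementary and $j(g)$ is $j(\bb A)$-generic over $N_1$. The partial function
  \[
    r : (j(\beta), \kappa) \mapsto x_\beta \qquad (\beta < \Lambda)
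  \]
  belongs to $N$ and has size less than $j(\kappa)$ there. Since $\bb A$ is computed in the same way in $V_1$ and $V$, both $r$ and $j(g) \restriction \dom(r)$ are conditions in $j(\bb A)$. Let $g^*$ be the result of overwriting $j(g)$ by $r$. Then $g^*$ is the image of $j(g)$ under an automorphism of $j(\bb A)$ lying in $N_1$, so it is generic over $N_1$ and $N_1[g^*] = N$. If $p \subseteq g$ is a condition, then $\dom(j(p)) \subseteq j(\Lambda) \times \kappa$, so $j(p) \subseteq g^*$. Therefore $j \restriction V_1$ lifts, inside $V$, to $j^* : V \to N$ with $j^*(g) = g^*$.

  Let $U$ be the normal measure derived from $j^*$, and let $\pi : M \to N$ be the factor map, $\pi([f]_U) = j^*(f)(\kappa)$. We claim that
  \begin{equation} \label{hull_eq}
    \ran(\pi) \cap j(V_\kappa) = Z.
  \end{equation}
  One inclusion holds because $x_\beta = j^*(g(\beta, \cdot))(\kappa)$.

  For the other, let $f : \kappa \to V_\kappa$. By the chain condition, there is an injective sequence $\langle \beta_\epsilon \mid \epsilon < \kappa \rangle \in V_1$, with range $a \subseteq \Lambda$, such that $f \in V_1[g \restriction (a \times \kappa)]$. Let $\dot f \in V_1$ be a name for $f$ in the restricted poset, forced to be a function from $\kappa$ to $V_\kappa$. For $\rho < \kappa$ and $y : \rho \to V_\kappa$, let $g_y$ be obtained from $g \restriction (a \times \kappa)$ by changing the value at $(\beta_\epsilon, \rho)$ to $y(\epsilon)$ for every $\epsilon < \rho$. Each $g_y$ is generic, so we can define $F : V_\kappa \to V_\kappa$ in $V$ by $F(y) = \dot f^{g_y}(\rho)$ for such $y$, and $F(y) = \emptyset$ otherwise. Now consider
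  \[
    y^* = \langle x_{\beta_\epsilon} \mid \epsilon < \kappa \rangle \in Z.
  \]
  The value $j(F)(y^*)$ is computed from $j(g) \restriction (j(a) \times j(\kappa))$ after changing the value at each $(j(\beta_\epsilon), \kappa)$ to $x_{\beta_\epsilon}$. Since $j(a) \cap j[\Lambda] = j[a]$, the altered function is exactly $g^* \restriction (j(a) \times j(\kappa))$. Hence $j^*(f)(\kappa) = j(F)(y^*)$, which lies in $Z$ because $Z$ is closed. This proves \eqref{hull_eq}.

  \textbf{Step 3: verification.} The range of $\pi$ includes $\kappa + 1$ and $\mc P(\kappa)$, and it contains a bijection from $\mc P(\kappa)$ onto $\Lambda$. So $\pi$ is the identity on $\Lambda + 1$, and $\pi^{-1}(x) = x$. Thus $x \in M$, and (M1) holds by elementarity. By \eqref{hull_eq}, $\pi$ maps $(\Lambda^+)^M$, $(\Lambda^{++})^M$, and $(\Lambda^{+3})^M$ onto $z \cap \mu$, $z \cap \nu$, and $z$, respectively. Lemma \ref{fat_lemma} now gives (M3), and it shows that $\pi^{-1}(h)$ and $\langle \pi^{-1}(\delta_\alpha) \mid \alpha < \kappa^+ \rangle$ witness (M2). Finally, if $Y \subseteq j_U(\kappa)$ has size less than $\Lambda$, then $\pi[Y] \subseteq X_\beta$ for some $\beta < \Lambda$, and $T = \pi^{-1}(X_\beta)$ witnesses (M4).
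\end{proof}

Applying Lemma \ref{surgery_lemma} recursively, we obtain a Mitchell-increasing sequence $\langle U_i \mid i < \theta \rangle$ of suitable measures satisfying (M3) and (M4). Let $G$ be generic for the associated Magidor forcing \cite{magidor}. We use the following standard facts.
\begin{itemize}
  \item The forcing is $\kappa^+$-c.c., has size $2^\kappa$, and preserves cardinals and the regularity of $\theta$. It adds a normal sequence $\langle \kappa_i \mid i < \theta \rangle$ of $V$-inaccessibles above $\theta$, cofinal in $\kappa$.
  \item A condition specifies finitely many of the $\kappa_i$. For each $k$ above all the specified indices, it restricts $\kappa_k$ to a set in $U_k$. In particular, (G1) holds.
  \item Below the condition specifying just $\kappa_i = \rho$ and $\kappa_{i+1} = \rho'$, the forcing factors as $\bb L_{i,\rho} \times \bb U_{i+1,\rho'}$. The first factor has size at most $2^\rho$ and is a union of at most $\rho$ linked sets. The second has the Prikry property, and its direct extension order is $(\rho')^+$-closed. The direct extensions of its trivial condition are sequences $\langle A_k \mid i + 1 < k < \theta \rangle$ with $A_k \in U_k$.
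\end{itemize}
Consequently, every subset of $\kappa_{i+1}$ in $V[G]$ is added by $\bb L_{i,\kappa_i}$, and the regular cardinals in $(\kappa_i, \kappa_{i+1}]$ are the same in $V$ and $V[G]$. In $V[G]$, $\kappa$ is strong limit, $\cf(\kappa) = \theta$, and $2^\kappa = \Lambda$.

\begin{lemma} \label{magidor_lemma}
  Suppose that $\langle x_i \mid i < \theta \rangle \in V[G]$, where $x_i : \kappa_i \to \kappa_{i+1}$. Then there is a slalom $S$ with $\ran(x_i) \subseteq S(\kappa_i)$ for all large $i$. In particular, \textup{(G2)} holds.
\end{lemma}

\begin{proof}
  Fix in $V$ a sequence of names $\dot x_i$. Let $\rho < \rho'$ be possible values of $\kappa_i$ and $\kappa_{i+1}$. Since $|\bb L_{i,\rho}| < \rho'$, the Prikry property and closure give a direct extension $u_{i,\rho,\rho'}$ of the trivial condition of $\bb U_{i+1,\rho'}$ that reduces $\dot x_i$ to an $\bb L_{i,\rho}$-name. By the $\rho^+$-c.c., the range of this name is forced to lie in some $S(i, \rho, \rho') \in [\rho']^{\leq \rho}$. This set is an element of $V_{\rho'}$, so by normality it has a constant value $S(i, \rho)$ for $U_{i+1}$-almost all $\rho'$. Let $S(\rho)$ be the union of the sets $S(i, \rho)$ that have been defined. Since all relevant $\rho$ exceed $\theta$, $S$ is a slalom.

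  By diagonal intersection, there are sets $A_k \in U_k$, for $k < \theta$, such that every $\rho'' \in A_k$ satisfies:
  \begin{itemize}
    \item $\rho''$ lies in the $k$th set of $u_{i,\rho,\rho'}$ whenever $i + 1 < k$ and $\rho < \rho' < \rho''$;
    \item if $k = i + 1$, then $S(i, \rho, \rho'') = S(i, \rho)$ for all relevant $\rho < \rho''$.
  \end{itemize}
  By density, some $p \in G$ restricts $\kappa_k$ to a subset of $A_k$ for all $k$ above its specified indices. Let $i$ be above those indices. Then $u_{i,\kappa_i,\kappa_{i+1}}$ belongs to the upper generic, and so
  \[
    \ran(x_i) \subseteq S(i, \kappa_i, \kappa_{i+1}) = S(i, \kappa_i) \subseteq S(\kappa_i). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of the Main Theorem, clause (2)]
  We verify (H1)--(H5) in $V[G]$, with
  \[
    B = \bigcup_{i < \theta} \bigl(\{\lambda_i\} \cup \{\tau \in R_i \mid \tau > \nu_i^+\}\bigr).
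  \]
  Since $|\bb L_{i,\kappa_i}| \leq \lambda_i$, $\gch$ still holds at $\lambda_i^{+n}$ for $n \leq 3$, which gives (H1). Lemma \ref{transfer_lemma} and (M3) give (H2) and (H5).

  For (H4), let $\tau \in R_i \setminus \{\nu_i\}$. Each case uses a clause of Proposition \ref{perp_prop}.
  \begin{itemize}
    \item If $\tau \in B$, take $\ell(\tau) = \tau$, by clause (1).
    \item If $\tau = \mu_i$, take $\ell(\tau) = \lambda_i$, and if $\tau = \nu_i^+$, take $\ell(\tau) = \nu_i^{++}$, by clause (2).
    \item Otherwise $\kappa_i < \tau < \lambda_i$. Then $\tau \perp \lambda_i$ holds in $V$, and by clause (4) it is preserved by $\bb L_{i,\kappa_i}$. So it holds in $V[G]$, and we take $\ell(\tau) = \lambda_i$.
  \end{itemize}

  For (H3), let $b \subseteq B$ be thin, and let $\mc F \subseteq \prod b$ have size less than $\Lambda$. By Lemma \ref{magidor_lemma}, for each $f \in \mc F$ there is a slalom $S_f$ with $f[b \cap R_i] \subseteq S_f(\kappa_i)$ for all large $i$. By the $\kappa^+$-c.c., all the $S_f$ lie in a family $\mc S \in V$ of fewer than $\Lambda$ slaloms. Work in $V$. For each $i < \theta$, the set
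  \[
    Y_i = \bigcup_{S \in \mc S} [S]_{U_i} \subseteq j_i(\kappa)
  \]
  has size less than $\Lambda$. By the regularity of $\Lambda$ and (M4), there are functions $t_i$ and $T_i$ such that $Y_i \cap \Lambda \subseteq [t_i]_{U_i} < \Lambda$, $Y_i \subseteq [T_i]_{U_i}$, and $M_i \models |[T_i]_{U_i}| \leq \Lambda^{+3}$.

  Return to $V[G]$. By (G1), $t_i(\kappa_i) < \lambda_i$ and $|T_i(\kappa_i)| \leq \nu_i^+$ for all large $i$. For these $i$ and for $\tau \in b \cap R_i$, put
  \[
    f^*(\tau) = \begin{cases}
      t_i(\kappa_i) & \text{if } \tau = \lambda_i, \\
      \sup(T_i(\kappa_i) \cap \tau) + 1 & \text{if } \tau > \nu_i^+,
    \end{cases}
  \]
  and let $f^*$ be $0$ elsewhere. Then $f^* \in \prod b$. For each $S \in \mc S$, (G1) gives $S(\kappa_i) \cap \lambda_i \subseteq t_i(\kappa_i)$ and $S(\kappa_i) \subseteq T_i(\kappa_i)$ for all large $i$. Hence $f <^* f^*$ for every $f \in \mc F$.

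  Theorem \ref{framework_thm} now yields $\mf r_\kappa = \kappa^+$ and $\mf u_\kappa = \Lambda = 2^\kappa$.
\end{proof}

\section{Open questions} \label{question_section}

Lemma \ref{reaping_lemma} depends on the inequality $2^{\cf(\kappa)} \leq \kappa^+$, so our method says nothing about regular cardinals.

\begin{question}
  Is it consistent that $\mf r_\kappa < \mf u_\kappa$ for a strongly inaccessible $\kappa$?
\end{question}

Here, as in the Main Theorem, the strong limit requirement matters. If $\cf(\kappa) > \omega$ and one adds $\kappa^{+\omega}$ Cohen reals to a model of $\gch$, then every member of $[\kappa]^\kappa$ contains one that is added by a proper initial segment of the forcing. It follows that $\mf r_\kappa = \kappa^{+\omega}$, whereas an ultrafilter number cannot have countable cofinality \cite{gs_remarks}.

In our model at $\aleph_\omega$, Cohen subsets of the Prikry points provide instances of (H4), and so $\gch$ fails cofinally often below $\aleph_\omega$.

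\begin{question}
  Is $\mf r_{\aleph_\omega} < \mf u_{\aleph_\omega}$ consistent with $\gch$ below $\aleph_\omega$?
\end{question}

Theorem \ref{framework_thm} applies to every cofinality, but we have combined it with collapses only in the countable case.

\begin{question}
  Can $\aleph_{\omega_1}$ be strong limit with $\mf r_{\aleph_{\omega_1}} < \mf u_{\aleph_{\omega_1}}$? Can $\mf r_\kappa < \mf u_\kappa$ hold at all singular strong limit cardinals simultaneously?
\end{question}

\end{document}
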